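\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOC}{\mathsf{FOC}_1}
\newcommand{\cgFOC}{\mathsf{cgFOC}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\el}{el}
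\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sun}{sf}

\title{Learning Aggregate Queries on Sparse Databases\\
in Time Linear in the Number of Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Bergerem and Schweikardt (ICDT 2025) showed that integer-valued classifiers defined by counting terms of the logic $\FOC$ can be learned from $s$ examples in time $(s+d)^{O(1)}$, once an index for a database of size $n$ and degree $d$ has been built in time $d^{O(1)}\cdot n$.

We remove the dependence on the degree for sparse databases, and we make the dependence on $s$ linear. On every effectively nowhere dense class, an index built in time $O(n^{1+\eps})$ suffices to find a consistent classifier in time $O(s)$ and to evaluate it in constant time. The same index supports exact learning with a constant number of equivalence queries, and agnostic PAC learning in time independent of the database. On arbitrary databases, our algorithm lowers the learning time to $d^{O(1)}\cdot s$. As in the earlier result, the returned terms may lie outside the target class. We show that, under the exponential-time hypothesis, this is unavoidable already on forests.
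\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the time needed to fit an aggregate query to labelled tuples of a database. We use the logical learning framework of Grohe and Tur\'an~\cite{GT04}, in the integer-valued version due to van Bergerem and Schweikardt~\cite{BS25}. The background knowledge is a relational database $\A$ with universe $A$. A counting term $t(\bar x,\bar y)$ of the logic $\FOC$ and a tuple $\bar w\in A^\ell$ of \emph{parameters} define the classifier that maps $\bar a\in A^k$ to the integer $t^\A[\bar a,\bar w]$. An algorithm first sees the database alone and builds an index. It then receives training sets $S\subseteq A^k\times\ZZ$, and for each of them it has to find a classifier that reproduces all labels.

The main theorem of~\cite{BS25} solves this problem with precomputation time $d^{O(1)}\cdot n$ and learning time $(s+d)^{O(1)}$, where $n=|A|$, $s=|S|$, and $d$ is the degree of $\A$. The exponents grow with the terms to be learned. Thus, a single element of large degree makes the learning phase more expensive than reading the entire database.

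\begin{example}\label{ex:groups}
Suppose that the relation \texttt{In} assigns every employee to one group. A message written by an employee goes to their own group and to two further, unknown groups $w_1,w_2$. The number of recipients is given by
\[
t(x,y_1,y_2)\;:=\;\#(v).\,\exists g\,\bigl(\texttt{In}(v,g)\land(\texttt{In}(x,g)\lor g{=}y_1\lor g{=}y_2)\bigr).
\]
The database is a forest of stars, but its degree can be linear in $n$. If no employee in the training set belongs to $w_1$ or $w_2$, then every label equals the size of the employee's group plus a constant $c$. Recovering $w_1$ and $w_2$ means searching the database for two group sizes with sum $c$. In contrast, $c$ itself is the solution of one linear equation.
\end{example}

\paragraph*{Our contribution}
Our main result, Theorem~\ref{thm:main}, gives the following bounds.
\begin{center}\small
\begin{tabular}{llllll}
\hline
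 & databases & precomputation & learning & evaluation & parameters\\
\hline
\cite{BS25} & all & $d^{O(1)}\cdot n$ & $(s+d)^{O(1)}$ & $d^{O(1)}$ & $\ell$\\
\hline
(a) & eff.\ nowhere dense & $O(n^{1+\eps})$ & $O(s)$ & $O(1)$ & $O(1)$\\
(b) & bounded expansion & $O(n)$ & $O(s)$ & $O(1)$ & $\ell$\\
(c) & all & $d^{O(1)}\cdot n$ & $d^{O(1)}\cdot s$ & $d^{O(1)}$ & $\ell$\\
\hline
\end{tabular}
\end{center}
In (a) and (b), learning takes asymptotically no longer than reading the training set. These cases include forests, planar graphs, and all classes that exclude a minor. For them, we let the index be as large as the precomputation time permits, and in (a) the classifier may use more parameters than the target, as in~\cite{BGR22}. Fixed-parameter tractability of integer-valued learning on sparse classes was raised as a question in~\cite{BS25}. Part (c) keeps all restrictions of~\cite{BS25}, including local access and a lookup table of constant size, so it implies the main theorem of that paper.

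The algorithm is based on two facts. First, if a tuple $\bar b$ meets all short paths between the unknown parameters and the examples, then the labels are an integer linear combination of a fixed list of terms with parameters $\bar b$. Second, a few wrong guesses for $\bar b$ reveal a correct one: each wrong guess is refuted by a constant number of examples, and after a constant number of rounds, a suitable tuple can be computed from these examples alone.

In (a) and (b), the algorithm therefore learns exactly with $O(1)$ equivalence queries (Theorem~\ref{thm:eq}). It also gives agnostic PAC learning in time independent of $n$ (Theorem~\ref{thm:pac}). Finally, we show that returning the target term itself is $\mathsf{W}[1]$-hard on forests (Proposition~\ref{prop:proper}).

\paragraph*{Organisation}
Section~\ref{sec:prelim} collects definitions and the query-evaluation results we use. Section~\ref{sec:learning} states the main theorem and derives it from two lemmas, which are proved in Sections~\ref{sec:split} and~\ref{sec:sep}. Section~\ref{sec:pac} treats PAC learning and lower bounds, and Section~\ref{sec:conclusion} lists open questions.

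\paragraph*{Related work}
Sublinear-time learning of Boolean classifiers on structures of small degree goes back to Grohe and Ritzert~\cite{GR17}; see~\cite{BS21} for logics with aggregation. Van Bergerem, Grohe, and Ritzert~\cite{BGR22} proved that learning $\FO$-definable concepts is fixed-parameter tractable on nowhere dense classes. They asked whether sublinear time is possible there after polynomial-time preprocessing. Remark~\ref{rem:boolean} answers this affirmatively.

The closest results are those of van Bergerem, Lange, and Schweikardt~\cite{BLS26} for the extension $\cgFOC$ of $\FOC$. They bound the graph dimension of counting terms on nowhere dense classes, and they give agnostic PAC algorithms on classes of locally bounded expansion. By the evaluation algorithm of van Bergerem and Schweikardt~\cite{BS26}, these algorithms extend to effectively nowhere dense classes. They return, and even enumerate, hypotheses from the target class. They run in almost linear time in the Boolean case and in linear time on classes of bounded degree. For integer-valued classifiers beyond bounded degree, however, the time is a polynomial in $n$ whose exponent grows with the terms. Our precomputation has exponent $1+\eps$ for all terms, and our learning time does not depend on $n$. We use~\cite{BS26} as a black box.

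Several ingredients have precedents. Decompositions of formulas across separators appear in~\cite{PST18,Dreier21,BS25vc}, and~\cite{BLS26} uses locality to bound the rank of a type matrix of a counting term. Lemma~\ref{lem:split} is a version of this idea in which the factors are themselves counting terms. Its proof combines Gaifman's scattered-set argument~\cite{Gaifman82} with inclusion--exclusion as in~\cite{GS18,BS25}. The alternation between candidates and refuting examples is in the spirit of progressive exploration~\cite{FPST19}, and the closure operator in Section~\ref{sec:sep} resembles those used for kernelisation~\cite{Drange16}.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for $\{i,\dots,j\}$ and $[j]$ for $[1,j]$. Where convenient, a tuple stands for the set of its entries.

\paragraph*{Structures and separators}
Signatures are finite and relational. A $\sigma$-structure $\A$ has a finite non-empty universe $A$. In its \emph{Gaifman graph} $G_\A$, two distinct elements are adjacent if they occur together in a tuple of some relation. Throughout, $n=|A|$, and $d$ is the maximum degree of $G_\A$; we write $d^{O(1)}$ for $(d+2)^{O(1)}$. The set $N_r(X)$ consists of the elements at distance at most $r$ from $X\subseteq A$.

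For $Z\subseteq A$, let $\dist_Z(a,b)$ be the least length of a path from $a$ to $b$ in $G_\A$ with no vertex in $Z$, endpoints included. It is $\infty$ if there is no such path. This function is symmetric and satisfies the triangle inequality. We extend it to sets by taking minima, with $\min\emptyset=\infty$. The set $Z$ \emph{$r$-separates} $X$ from $Y$ if $\dist_Z(X,Y)>r$. Every superset of $Z$ then does so as well.

\paragraph*{Sparse classes}
A graph class $\C$ is \emph{nowhere dense} if for every $r\ge1$ there is a $\kappa\ge1$ such that no graph in $\C$ contains, as a subgraph, a subdivision of $K_{\kappa,\kappa}$ in which every edge has become a path of length at most $r$. It is \emph{effectively} nowhere dense if $\kappa$ is computable from $r$. See~\cite{NO12,GKS17} for equivalent definitions.

Given a linear order on the vertices of a graph, let $W_j(v)$ be the set of all $b$ such that some path of length at most $j$ from $v$ to $b$ has $b$ as its smallest vertex. A class has \emph{bounded expansion} if and only if, for every $j$, its graphs have orders in which all sets $W_j(v)$ have size bounded by a constant~\cite{Zhu09}. For a fixed class and fixed $j$, such an order can be computed in linear time~\cite{Dvorak13}.

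\paragraph*{First-order logic with counting}
\emph{Counting terms}, or \emph{terms}, are built with $+$ and $\cdot$ from integers and from expressions $\#\bar v.\phi$. Here $\phi$ is a formula, $\bar v$ is a possibly empty tuple of distinct variables, and the value is the number of assignments to $\bar v$ that satisfy $\phi$. Formulas of $\FOC$~\cite{GS18} are built by the rules of first-order logic $\FO$ and one more rule: if $\mathsf P\subseteq\ZZ^j$ belongs to a fixed collection of numerical predicates and the terms $t_1,\dots,t_j$ have at most one free variable altogether, then $\mathsf P(t_1,\dots,t_j)$ is a formula. The larger logic $\cgFOC$~\cite{BLS26} instead allows $\bigwedge_iR_i(\bar v_i)\land\mathsf P(t_1,\dots,t_j)$ whenever any two distinct free variables of $t_1,\dots,t_j$ occur together in one of the atoms $R_i(\bar v_i)$.

We write $[\phi]$ for the $0$-$1$-valued term $\#().\phi$. In both logics, the sum $\sum_vt$ of a term $t$ over all values of a variable $v$ is again expressible by a term. To see this, rename the bound variables apart, multiply out, and use
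$(\#\bar v.\phi)\cdot(\#\bar v'.\phi')=\#\bar v\bar v'.(\phi\land\phi')$ and $\sum_v\#\bar v.\phi=\#v\bar v.\phi$.

\paragraph*{Hypotheses}
A term $t(\bar x,\bar y)$ with $|\bar x|=k$ and a tuple $\bar w\in A^{|\bar y|}$ define the \emph{hypothesis} $h_{t,\bar w}\colon A^k\to\ZZ$, $\bar a\mapsto t^\A[\bar a,\bar w]$. An \emph{example} is a pair $(\bar a,\lambda)\in A^k\times\ZZ$. A hypothesis $h$ is \emph{consistent} with a set $S$ of examples if $h(\bar a)=\lambda$ for all $(\bar a,\lambda)\in S$. We write $\el(S)$ for the set of elements of $A$ that occur in $S$.

\paragraph*{Machine model and query evaluation}
We use a uniform-cost random-access machine with addition, subtraction, multiplication, integer division, and constant-time oracles for the numerical predicates. The numbers we compute are polynomially bounded in $n$ and the absolute values of the labels. An algorithm has \emph{local access} to a structure if it can only test atomic facts about, and list the neighbours of, elements that it has already seen.

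The following results are known.

\begin{theorem}\label{thm:eval}
Fix a signature $\sigma$ and a term $u$ over $\sigma$.
\begin{enumerate}[(a)]
\item Let $\C$ be effectively nowhere dense, $\eps>0$, and $u\in\cgFOC$. Given $\A$ with $G_\A\in\C$, after precomputation in time $O(n^{1+\eps})$, the term $u$ can be evaluated on any tuple in constant time \cite[Theorem~2]{BS26}. Within the same bounds, for a fixed $\FO$-formula $\phi$ on graphs, one can find the lexicographically least tuple that satisfies $\phi$ in $G_\A$ and is not smaller than a given tuple, or report that none exists~\cite{SSV22}.
\item Let $\C$ have bounded expansion and $u\in\FOC$. Given $\A$ with $G_\A\in\C$, after precomputation in time $O(n)$, the term $u$ can be evaluated on any tuple in constant time~\cite{Tor20}.
\item Let $u\in\FOC$. There are an extension $\sigma'$ of $\sigma$ by symbols of arity at most $1$, terms $g_1,\dots,g_e$ over $\sigma'$, and an integer polynomial $P$ as follows. Given any $\A$, in time $d^{O(1)}\cdot n$ one can compute a $\sigma'$-expansion on which $u=P(g_1,\dots,g_e)$, together with the values of all $g_i$ without free variables. Every other $g_i$ takes values in $[0,d^{O(1)}]$ and can be evaluated in time $d^{O(1)}$ with local access to the expansion~\cite{BS25}.
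\end{enumerate}
\end{theorem}

Part (c) is the parameter-free case of the construction in \cite[Section~4]{BS25}, combined with \cite[Claims~3.3 and~3.4]{BS25}. Without parameters, the term constructed there depends neither on the structure nor on the examples.

\section{Learning Aggregate Queries in Linear Time}\label{sec:learning}

Fix a signature $\sigma$, numbers $k\ge1$ and $\ell\ge0$, and a finite set $T$ of terms $t(\bar x,\bar y)$ over $\sigma$ with $|\bar x|=k$ and $|\bar y|=\ell$. In~\cite{BS25}, $T$ consists of all $\FOC$-terms of bounded size with integers from a finite set; up to renaming variables, this is a finite set. The \emph{targets} in $\A$ are the hypotheses $h_{t,\bar w}$ with $t\in T$ and $\bar w\in A^\ell$.

Let $U=(u_1,\dots,u_D)$ be a list of terms $u_j(\bar x,\bar z)$ with $|\bar z|=\ell'$. A \emph{$U$-hypothesis} is a hypothesis $h_{t',\bar b}$ with $\bar b\in A^{\ell'}$ and $t'=c_1u_1+\dots+c_Du_D$ for integers $c_1,\dots,c_D$. If integers count as single symbols, as they do in~\cite{BS25}, then the size of $t'$ is bounded by a constant.

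\begin{framed}
\noindent\textsc{Learn-with-Precomputation}$(T,U)$

\noindent\textbf{Precomputation:} Build an index for a given $\sigma$-structure $\A$. If $U$ uses symbols outside $\sigma$, the index includes an expansion of $\A$ that interprets them.

\noindent\textbf{Input:} A set $S$ of $s\ge1$ examples.

\noindent\textbf{Task:} Output a $U$-hypothesis consistent with $S$. Rejecting is permitted only if no target is consistent with $S$.
\end{framed}

\begin{theorem}\label{thm:main}
Let $T$ be a finite set of $\FOC$-terms as above. In each of the following settings, there are a list $U$ of $\FOC$-terms and a deterministic algorithm for \textup{\textsc{Learn-with-Precomputation}}$(T,U)$ with the stated properties.
\begin{enumerate}[(a)]
\item $G_\A$ belongs to a fixed effectively nowhere dense class, and $\eps>0$ is fixed. Precomputation takes time $O(n^{1+\eps})$, learning takes time $O(s)$, and evaluating the returned hypothesis takes time $O(1)$. The terms in $U$ have signature $\sigma$. The same holds with $\cgFOC$ in place of $\FOC$.
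\item $G_\A$ belongs to a fixed class of bounded expansion. The three running times are $O(n)$, $O(s)$, and $O(1)$. We have $\ell'=\ell$, and all symbols of $U$ outside $\sigma$ are unary.
\item $\A$ is arbitrary. The three running times are $d^{O(1)}\cdot n$, $d^{O(1)}\cdot s$, and $d^{O(1)}$. We have $\ell'=\ell$, and the terms in $U$ have signature $\sigma$. The index consists of a table of $O(1)$ integers and an expansion of $\A$ by relations of arity at most $1$. Learning and evaluation use only the table and local access to the expansion.
\end{enumerate}
\end{theorem}

All hidden constants may depend on $\sigma$, $T$, the class, and $\eps$. To treat the settings together, let $\Delta:=2$ in (a) and (b), and $\Delta:=d+2$ in (c).

We prove a stronger statement in Angluin's model of equivalence queries~\cite{Angluin88}. There, a learner repeatedly proposes a hypothesis $h$. Either $h$ is accepted, or the learner receives a \emph{counterexample}, that is, an example $(\bar a,\lambda)$ with $h(\bar a)\ne\lambda$.

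\begin{theorem}\label{thm:eq}
In each setting of Theorem~\ref{thm:main}, with $U$, the index, and the evaluation time as stated there, there is a learner that starts from an arbitrary element $a_0\in A$ and proposes $U$-hypotheses. Whatever answers it receives, it stops within total time $\Delta^{O(1)}$, either with an accepted hypothesis or by rejecting. It rejects only if no target is consistent with the counterexamples received. In setting (c), it uses only the table and local access.
\end{theorem}

The proof needs two lemmas. The first says that, across a separator, the parameters influence a term only through a constant number of integers. It is essential that the radius $r$ does not depend on the size $p$ of the separator.

\begin{lemma}\label{lem:split}
For every term $t(\bar x,\bar y)$ of $\FOC$ or $\cgFOC$, there is an $r\ge1$ with the following property. For every $p\in\NN$, there are finitely many pairs of terms $u_j(\bar x,\bar z)$, $u^*_j(\bar y,\bar z)$ of the same logic and signature, with $|\bar z|=p$, such that
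\[
t^\A[\bar a,\bar w]\;=\;\sum_j u_j^\A[\bar a,\bar b]\cdot(u^*_j)^\A[\bar w,\bar b]
\]
for all $\A$, $\bar a$, $\bar w$, and all $\bar b\in A^p$ that $r$-separate $\bar w$ from $\bar a$.
\end{lemma}

The second lemma supplies candidates for separators. Note that the candidates are computed from $X_i$, without knowledge of $\bar w$, but one of them has to work for the larger set $X_{i+1}$.

\begin{lemma}\label{lem:sep}
Fix a setting of Theorem~\ref{thm:main} and numbers $r\ge1$, $\ell\ge0$. There are constants $p,m\in\NN$ such that, after a precomputation within the time bound of the setting, for every non-empty $X\subseteq A$ one can compute a set $\B(X)\subseteq A^p$ in time $(\Delta|X|)^{O(1)}$, and the following holds.
\begin{quote}
For every $\bar w\in A^\ell$ and every chain $\emptyset\ne X_0\subseteq\dots\subseteq X_{m+1}\subseteq A$, there are $i\in[0,m]$ and $\bar b\in\B(X_i)$ such that $\bar b$ $r$-separates $\bar w$ from $X_{i+1}$.
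\end{quote}
In setting (b), the precomputation also yields an expansion by unary relations in which a fixed $\FO$-formula $\psi(\bar y,\bar z)$ defines a function $f\colon A^\ell\to A^p$. This function can be evaluated in constant time, and every $\bar b\in\B(X)$ is computed together with a preimage under $f$. In setting (c), we have $p=\ell$, no precomputation is needed, and local access suffices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $r$ be the largest radius that Lemma~\ref{lem:split} gives for a term in $T$. Obtain $p$, $m$, and $\B$ from Lemma~\ref{lem:sep}. For this $p$, let $U_0=(u_1,\dots,u_D)$ be the concatenation, over all $t\in T$, of the lists of terms $u_j$ from Lemma~\ref{lem:split}. We run the precomputation of Lemma~\ref{lem:sep}, and that of Theorem~\ref{thm:eval} for all terms $u_j$ and $u_j^*$.

In settings (a) and (c), let $U:=U_0$. In setting (b), let $U$ consist of the terms $\sum_{\bar z}[\psi(\bar y,\bar z)]\cdot u_j(\bar x,\bar z)$. A $U_0$-hypothesis with parameters $f(\bar w')$ is then the same function as the $U$-hypothesis with the same coefficients and parameters $\bar w'$. So it suffices to propose $U_0$-hypotheses whose parameters come from sets $\B(X)$. The evaluation times follow from Theorem~\ref{thm:eval}.

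For $\bar b\in A^p$, the \emph{$\bar b$-row} of an example $(\bar a,\lambda)$ is
\[
\bigl(u_1^\A[\bar a,\bar b],\dots,u_D^\A[\bar a,\bar b],\lambda\bigr)\in\ZZ^{D+1}.
\]
We call $\bar c\in\ZZ^D$ a \emph{solution} for $(\bar b,S)$ if $(\bar c,-1)$ is orthogonal to the $\bar b$-rows of all examples in $S$. This says exactly that the $U_0$-hypothesis with coefficients $\bar c$ and parameters $\bar b$ is consistent with $S$. A vector is \emph{admissible} if, for some $t\in T$, $\bar w\in A^\ell$, and $\bar b\in A^p$, it has the entries $(u_j^*)^\A[\bar w,\bar b]$ at the positions belonging to $t$ and zeros elsewhere. Lemma~\ref{lem:split} gives the following.
\begin{itemize}
\item[$(*)$] If a target $h_{t,\bar w}$ is consistent with $S$ and $\bar b$ $r$-separates $\bar w$ from $\el(S)$, then $(\bar b,S)$ has an admissible solution.
\end{itemize}

\begin{claim}\label{cl:solve}
There is a procedure \textup{\textsc{Solve}} that, given $\bar b$ and a set $S$ of at most $D+1$ examples, runs in time $\Delta^{O(1)}$ and either returns a solution for $(\bar b,S)$ or fails. It does not fail if there is an admissible solution.
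\end{claim}

\begin{claimproof}
In setting (c), we add $d$ to the table. By Theorem~\ref{thm:eval}(c), each $u_j^*$ is a fixed polynomial in table entries and in numbers from $[0,d^{O(1)}]$. Hence we can list $d^{O(1)}$ vectors that include all admissible ones, and test each of them.

In settings (a) and (b), we solve the system over $\ZZ$. Its matrix $M$ has constant dimensions and entries of absolute value $(n+1)^{O(1)}$. Euclid's algorithm would need time $O(\log n)$, so we speed it up with a table, in the manner of $k$-ary gcd algorithms~\cite{Sorenson94}.

Let $N:=\max\{4,\lceil n^{1/3}\rceil\}$. By Dirichlet's approximation theorem, for each $j\in[0,N^2]$ there are coprime integers $x\in[N]$ and $y$ with $|xj/N^2-y|\le1/N$. During the precomputation, we store for each $j$ a unimodular $2\times2$ matrix with second row $(-y,x)$. This takes time $O(N^3)=O(n)$.

Consider a pair of non-zero integers of absolute value $(n+1)^{O(1)}$. After swapping and changing signs, it is $(a,b)$ with $a\ge b>0$. The matrix stored for $j=\lfloor bN^2/a\rfloor$ maps it to a pair $(a',b')$ with
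\[
|b'|=|xb-ya|\le a\Bigl(\frac1N+\frac{x}{N^2}\Bigr)\le\frac{2a}{N}\le\frac a{\sqrt N}.
\]
If $b'\ne0$, we reduce $a'$ modulo $|b'|$. Then both entries have absolute value at most $a/\sqrt N$. Since $\sqrt N\ge\max\{2,n^{1/6}\}$, one entry is zero after $O(1)$ repetitions. All these transformations are unimodular.

Applying this a constant number of times to pairs of columns, we obtain a unimodular matrix $V$ such that $MV$ is in column echelon form. All entries remain polynomially bounded. Let $\bar\lambda$ be the vector of labels. Forward substitution decides whether $MV\bar e=\bar\lambda$ has an integer solution $\bar e$, and finds one if so. We return $V\bar e$ in that case and fail otherwise.
\end{claimproof}

The learner sets $X_0:=\{a_0\}$ and performs the following round for $i=0,\dots,m$.
\begin{enumerate}
\item For each $\bar b\in\B(X_i)$, start with $S_{i,\bar b}:=\emptyset$. As long as \textsc{Solve}$(\bar b,S_{i,\bar b})$ returns a vector $\bar c$, propose the hypothesis with coefficients $\bar c$ and parameters $\bar b$. Stop if it is accepted, and otherwise add the counterexample to $S_{i,\bar b}$.
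\item Let $X_{i+1}:=X_i\cup\bigcup_{\bar b\in\B(X_i)}\el(S_{i,\bar b})$.
\end{enumerate}
If it completes round $m$, the learner rejects.

\begin{claim}
The learner runs in time $\Delta^{O(1)}$. If it rejects, then no target is consistent with the counterexamples received.
\end{claim}

\begin{claimproof}
When a counterexample is added to $S_{i,\bar b}$, its $\bar b$-row is not orthogonal to $(\bar c,-1)$, whereas all earlier rows are. So the rows of $S_{i,\bar b}$ are linearly independent in $\QQ^{D+1}$, and $|S_{i,\bar b}|\le D+1$ at all times. Therefore, round $i$ takes time $(\Delta|X_i|)^{O(1)}$, and
\[
|X_{i+1}|\le|X_i|+k(D+1)\,|\B(X_i)|\le(\Delta|X_i|)^{O(1)}.
\]
As $|X_0|=1$ and $m$ is constant, the total time is $\Delta^{O(1)}$.

Suppose that the learner rejects although a target $h_{t,\bar w}$ is consistent with all counterexamples. By Lemma~\ref{lem:sep}, there are $i\le m$ and $\bar b\in\B(X_i)$ such that $\bar b$ $r$-separates $\bar w$ from $X_{i+1}$. The final set $S_{i,\bar b}$ satisfies $\el(S_{i,\bar b})\subseteq X_{i+1}$, so $(\bar b,S_{i,\bar b})$ has an admissible solution by $(*)$. But the loop for $\bar b$ ended because \textsc{Solve} failed on this input. This contradicts Claim~\ref{cl:solve}.
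\end{claimproof}

In setting (c), the learner accesses the structure only to compute the sets $\B(X_i)$ and to evaluate the terms $u_j$. Local access and the table suffice for both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the learner of Theorem~\ref{thm:eq} with some $a_0\in\el(S)$. Evaluate each proposed hypothesis on all of $S$. Accept it if it is consistent, and otherwise return a misclassified example. There are $\Delta^{O(1)}$ proposals, and each is handled in time $\Delta^{O(1)}\cdot s$. If the learner rejects, then already a subset of $S$ has no consistent target.
\end{proof}

\section{Proof of Lemma~\ref{lem:split}}\label{sec:split}

For the induction, we allow more than two sides. A \emph{partition} $\Pi=(\bar x_1,\dots,\bar x_e;\bar z)$, with $e\ge1$, consists of pairwise disjoint, possibly empty tuples of variables. The tuples $\bar x_i$ are its \emph{blocks}. A formula or term is \emph{$\Pi$-pure} if, for some $i$, all its free variables occur in $\bar x_i\bar z$. Given a structure and an assignment, we write $\bar a_i$ for the value of $\bar x_i$ and $Z$ for the set of values of $\bar z$. This interpretation is \emph{$(\Pi,r)$-separated} if $\dist_Z(\bar a_i,\bar a_j)>r$ for all $i\ne j$. For each fixed $j$, the relation $\dist_Z(\cdot,\cdot)\le j$ is $\FO$-definable using $\bar z$.

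A formula is \emph{$r$-splittable} if, for every $\Pi$ whose blocks contain its free variables, there is a Boolean combination of $\Pi$-pure formulas that agrees with it on all $(\Pi,r)$-separated interpretations. For terms, we require instead an integer polynomial in $\Pi$-pure terms. The property is preserved when $r$ increases.

We show that every formula and every term is $r$-splittable for some $r\ge1$. The lemma follows by taking $\Pi=(\bar x,\bar y;\bar z)$ with $|\bar z|=p$ and grouping the factors of each monomial by block. We only apply first-order constructs, $\#$, $+$, and $\cdot$ to existing expressions, so we never leave the logic or the signature.

\paragraph*{Atoms and numerical predicates}
Call $\xi$ a \emph{clique formula} if, whenever it holds, the values of its free variables are pairwise equal or adjacent. Atomic formulas are clique formulas. So are the $\FOC$-formulas $\mathsf P(t_1,\dots,t_j)$, as they have at most one free variable. A guarded $\cgFOC$-formula $\xi=\bigwedge_iR_i(\bar v_i)\land\mathsf P(t_1,\dots,t_j)$ is equivalent to $\bigwedge_iR_i(\bar v_i)\land\exists\bar v\,\xi$, where $\bar v$ lists the free variables of $\xi$ that are free in none of $t_1,\dots,t_j$. This is a conjunction of clique formulas.

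Every clique formula $\xi$ is $1$-splittable. Indeed, if $\xi$ holds in a $(\Pi,1)$-separated interpretation, then its free variables with values outside $Z$ all lie in one block. For $i\in[e]$, let $\bar x'_i$ list the free variables of $\xi$ outside $\bar x_i$. On $(\Pi,1)$-separated interpretations, $\xi$ agrees with
\[
\bigvee_{i\in[e]}\ \bigvee_{\bar z'}\ \bigl(\bar x'_i=\bar z'\ \land\ \exists\bar x'_i\,(\bar x'_i=\bar z'\land\xi)\bigr),
\]
where $\bar z'$ ranges over the $|\bar x_i'|$-tuples of variables from $\bar z$. The individual equalities and the quantified formulas are $\Pi$-pure.

\paragraph*{Connectives and arithmetic}
Boolean combinations of $r$-splittable formulas are $r$-splittable, and so are sums and products of $r$-splittable terms. Integers are pure. If $\phi$ is $r$-splittable, then so is $[\phi]$, because $[\neg\xi]=1-[\xi]$ and $[\xi\land\xi']=[\xi]\cdot[\xi']$. Since $\#(v_1,\dots,v_j).\phi=\sum_{v_1}\cdots\sum_{v_j}[\phi]$, only the operators $\sum_v$ and $\exists v$ remain.

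For both, fix $\Pi$ and rename $v$ so that it does not occur in $\Pi$. For $i\in[e]$, let $\Pi_i$ result from adding $v$ to the block $\bar x_i$, and let the formula $\nu_i(v,\bar x_i,\bar z)$ express $\dist_Z(v,\bar x_i)\le r$. Let $\Pi_0$ result from adding $v$ as a new block, and let $\nu_0:=\bigwedge_{i\in[e]}\neg\nu_i$. Consider a $(\Pi,2r)$-separated interpretation and any value for $v$. By the triangle inequality, exactly one of $\nu_0,\dots,\nu_e$ holds, and if it is $\nu_i$, then the interpretation is $(\Pi_i,r)$-separated.

\paragraph*{Summation}
Let $t$ be $r$-splittable, and let $t_i$ be its decomposition for $\Pi_i$. On $(\Pi,2r)$-separated interpretations,
\[
\sum_vt\;=\;\sum_{i=0}^e\sum_v[\nu_i]\cdot t_i.
\]
Expand each $t_i$ into monomials, and move the factors in which $v$ is not free out of the sum over $v$. These factors are $\Pi$-pure. What remains are terms $\sum_v[\nu_i]\cdot g$. For $i\ge1$, the free variables of $g$ occur in $v\bar x_i\bar z$, so such a term is $\Pi$-pure. For $i=0$, they occur in $v\bar z$, and
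\[
\sum_v[\nu_0]\cdot g\;=\;\sum_vg\;-\;\sum_{i=1}^e\sum_v[\nu_i]\cdot g
\]
is a linear combination of $\Pi$-pure terms. Hence $\sum_vt$ is $2r$-splittable.

\paragraph*{Existential quantification}
Let $\phi$ be $r$-splittable, with decomposition $\phi_i$ for $\Pi_i$. We show that $\exists v\,\phi$ is $4r$-splittable. On $(\Pi,4r)$-separated interpretations, it agrees with $\bigvee_{i=0}^e\exists v\,(\nu_i\land\phi_i)$. Write each $\phi_i$ in disjunctive normal form, distribute the quantifier, and move out the literals in which $v$ is not free. For $i\ge1$, the remaining quantified formulas are $\Pi$-pure. For $i=0$, they have the form
\[
\theta\;=\;\exists v\,\bigl(\nu_0\land\gamma(v,\bar z)\bigr).
\]

Fix a $(\Pi,4r)$-separated interpretation. Let $\Gamma$ be the set of elements that satisfy $\gamma$, and partition it into $\Gamma_0,\dots,\Gamma_e$ according to which $\nu_i$ holds. Then $\theta$ states that $\Gamma_0\ne\emptyset$. For $i\in[e]$, let the $\Pi$-pure formula $\eta_i$ state that some $c\in\Gamma$ satisfies $r<\dist_Z(c,\bar a_i)\le3r$. Such an element has distance greater than $r$ from every block. So $\theta$ holds if some $\eta_i$ holds.

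Assume that no $\eta_i$ holds. Then $\dist_Z(\Gamma_0,\Gamma_i)>2r$ for all $i\in[e]$. Since the blocks are more than $4r$ apart, also $\dist_Z(\Gamma_i,\Gamma_j)>2r$ for distinct $i,j\in[e]$. Let $\iota(Y)$ be the largest size of a subset of $Y$ in which any two distinct elements have $\dist_Z$ greater than $2r$. It follows that $\iota(\Gamma)=\sum_{i=0}^e\iota(\Gamma_i)$.

In all cases, therefore,
\[
\theta\text{ holds}\quad\iff\quad\text{some $\eta_i$ holds, or }\ \iota(\Gamma)>\sum_{i=1}^e\iota(\Gamma_i).
\]
For $i\in[e]$, we have $\iota(\Gamma_i)\le|\bar x_i|$, because two elements within distance $r$ of the same entry of $\bar a_i$ are within distance $2r$ of each other. For each fixed $j$, the conditions $\iota(\Gamma_i)=j$ and $\iota(\Gamma)>j$ are expressed by $\Pi$-pure formulas. So the right-hand side is a finite Boolean combination of $\Pi$-pure formulas. This finishes the induction and proves Lemma~\ref{lem:split}.\qed

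\begin{remark}\label{rem:boolean}
Suppose that $T$ consists of terms $[\phi]$ with $\phi\in\FO$. The proof then lets us take $u_j=[\psi_j]$ with $\psi_j\in\FO$, by moving the integer coefficients into $u_j^*$. The condition $\sum_jc_j[\psi_j]=1$ is a Boolean combination of the $\psi_j$, and it is correct on every $0$-$1$-labelled example on which $\sum_jc_j[\psi_j]$ is correct. For Boolean first-order concepts, our algorithms can thus return first-order formulas of bounded size.
\end{remark}

\section{Proof of Lemma~\ref{lem:sep}}\label{sec:sep}

We construct sets $\B_1(X)\subseteq A^{p_1}$ that handle a single parameter. For $w\in A$ and a chain $\emptyset\ne X_0\subseteq X_1\subseteq\cdots$, call an index $i$ \emph{bad for $w$} if no tuple in $\B_1(X_i)$ $r$-separates $w$ from $X_{i+1}$. In each setting, we show that the number of bad indices is at most a constant $m_1$.

This suffices. Let $\B(X):=\B_1(X)^\ell$, $p:=\ell p_1$, and $m:=\ell m_1$. Given $\bar w\in A^\ell$, some index in $[0,m]$ is bad for no entry of $\bar w$. For this index, we concatenate the $\ell$ separators.

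\paragraph*{Setting (a): nowhere dense classes}
A \emph{sunflower} with \emph{core} $K$ is a family of sets any two of which intersect exactly in $K$. By the sunflower lemma~\cite{ER60}, for all $L,M\ge2$ there is a number $\sun(L,M)$ such that every family of more than $\sun(L,M)$ distinct sets of size at most $L$ contains a sunflower with $M$ members.

Choose $\kappa$ for $r$ as in the definition of nowhere dense classes. A \emph{fan} from $v\in A$ to $\bar b\in A^\kappa$ consists of $\kappa$ paths with lengths in $[r]$, where the $i$-th path leads from $v$ to $b_i$ and any two paths share only $v$. Let $F(\bar b)$ be the set of all $v$ that have a fan to $\bar b$. For $Y\subseteq A$, let
\[
\cl(Y)\;:=\;Y\cup\bigcup_{\bar b\in Y^\kappa}F(\bar b).
\]

\begin{claim}\label{cl:fan}
There is a constant $q$ such that $|F(\bar b)|\le q$ for all $\bar b\in A^\kappa$.
\end{claim}

\begin{claimproof}
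Let $L:=\kappa r+1$, $M:=L+\kappa2^L$, and $q:=L\cdot\sun(L,M)$, and suppose that $|F(\bar b)|>q$. For each $v\in F(\bar b)$, fix a fan from $v$ to $\bar b$, with vertex set $V_v$. We have $v\in V_v$ and $|V_v|\le L$, so each set arises from at most $L$ vertices. Hence there are $M$ vertices $v$ whose sets $V_v$ form a sunflower. Its core $K$ contains $\bar b$ and has size at most $L$.

At least $\kappa2^L$ of these vertices lie outside $K$. For each of them, cut every path of its fan at the first vertex in $K$. The shortened paths end in $\kappa$ distinct vertices of $K$. As $K$ has at most $2^L$ subsets, $\kappa$ of the vertices $v$ have the same set of ends. Apart from these ends, their shortened fans lie in the pairwise disjoint sets $V_v\setminus K$. So they form a subdivision of $K_{\kappa,\kappa}$ with paths of length at most $r$, contrary to the choice of $\kappa$.
\end{claimproof}

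Let $m_1:=\sun\bigl(r+1,(r+1)\kappa+1\bigr)$.

\begin{claim}\label{cl:chain}
For all $w,a_1,\dots,a_{m_1+1}\in A$, there is a $j$ such that $\cl(\{a_1,\dots,a_{j-1}\})$ $r$-separates $w$ from $a_j$.
\end{claim}

\begin{claimproof}
Otherwise, for every $j$ there is a path $P_j$ of length at most $r$ from $w$ to $a_j$ that avoids $\cl(\{a_1,\dots,a_{j-1}\})$. For $i<j$, the vertex $a_i$ lies on $P_i$ but not on $P_j$. So the vertex sets of the paths are distinct, and $(r+1)\kappa+1$ of them form a sunflower. Let $K$ be its core, let $j^*$ be the largest index involved, and let $J$ be the set of the other indices.

We have $w\in K\subseteq V(P_{j^*})$, and hence $a_j\notin K$ for all $j\in J$. For $j\in J$, consider the last vertex of $P_j$ in $K$. Since $|K|\le r+1$, this is the same vertex $v$ for $\kappa$ indices in $J$. The final segments of these $\kappa$ paths, from $v$ to $a_j$, have positive length and pairwise share only $v$. They form a fan, so $v\in\cl(\{a_1,\dots,a_{j^*-1}\})$. But $v$ lies on $P_{j^*}$, which avoids this set.
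\end{claimproof}

Let $p_1:=m_1+q\,m_1^\kappa$. For every $Y\subseteq X$ with $|Y|\le m_1$, we put into $\B_1(X)$ a tuple of length $p_1$ that lists $\cl(Y)$, padded with an element of $X$. This is possible by Claim~\ref{cl:fan}.

The relation $\{(\bar b,v):v\in F(\bar b)\}$ is $\FO$-definable in $G_\A$. After the precomputation of Theorem~\ref{thm:eval}(a), we can list $F(\bar b)$ in constant time, by asking at most $q+1$ times for the next tuple in this relation. Hence $\B_1(X)$ is computable in time $(2|X|)^{O(1)}$.

Suppose that $i_1<\dots<i_{m_1+1}$ are bad for $w$. We choose elements $a_j\in X_{i_j+1}$ one after the other. The set $Y=\{a_1,\dots,a_{j-1}\}$ is contained in $X_{i_j}$ and has size at most $m_1$, so some tuple in $\B_1(X_{i_j})$ contains $\cl(Y)$. As $i_j$ is bad, there is an $a_j\in X_{i_j+1}$ that $\cl(Y)$ does not $r$-separate from $w$. The resulting sequence contradicts Claim~\ref{cl:chain}.

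\paragraph*{Setting (b): bounded expansion}
In linear time, compute an order on $A$ such that $|W_{2r}(v)|\le q$ for all $v$, where $q$ is a constant. Then $G_\A$ has at most $qn$ edges. The set $W_j(v)$ consists of $v$ and all $b<v$ that lie in $W_{j-1}(v')$ for a neighbour $v'$ of $v$. So these sets can be computed in linear time for all $j\le2r$. We write $W:=W_r$ and $W(X):=\bigcup_{v\in X}W(v)$, and we use the following observation.
\begin{itemize}
\item[$(\dagger)$] If $b$ and $b'$ are joined by a walk of length at most $2r$ whose smallest vertex is $b$, then $b\in W_{2r}(b')$.
\end{itemize}
In particular, $b\in W_{2r}(b')$ whenever $b\le b'$ both lie in some $W(v)$.

Colour $A$ greedily along the order with colours from $[q]$, so that every $v$ differs in colour from all other elements of $W_{2r}(v)$. By $(\dagger)$, the elements of $W(v)$ have distinct colours. Let $f_c(v)$ be the element of colour $c$ in $W(v)$, or $v$ if there is none. Then $\bar f(v):=(f_1(v),\dots,f_q(v))$ lists $W(v)$. We store these tuples.

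For every set $Z$ that is contained in some $W(v)$, choose one such $v$ and call it $\rep(Z)$. For $Z\ne\emptyset$, we store this choice at the element $\max Z$. By $(\dagger)$, $Z\subseteq W_{2r}(\max Z)$, so each element stores at most $2^q$ entries. The table is therefore built in linear time and searched in constant time. Let $p_1:=m_1:=q$ and
\[
\B_1(X)\;:=\;\bigl\{\bar f(\rep(Z)) : Z\subseteq W(X),\ |Z|\le q,\ \rep(Z)\text{ is defined}\bigr\}.
\]
This set is computable in time $(2|X|)^{O(1)}$.

Given $w$ and a chain, let $Z_i:=W(w)\cap W(X_i)$. The smallest vertex of any path of length at most $r$ from $w$ to $X_{i+1}$ lies in $Z_{i+1}$. If $Z_i=Z_{i+1}$, then the tuple $\bar f(\rep(Z_i))\in\B_1(X_i)$ contains $Z_{i+1}$, and $i$ is not bad. Since $Z_0\subseteq Z_1\subseteq\dots\subseteq W(w)$, at most $q$ indices are bad.

Let $f(w_1,\dots,w_\ell)$ be the concatenation of $\bar f(w_1),\dots,\bar f(w_\ell)$. It remains to define the functions $f_c$ with unary relations; such encodings are a standard tool for bounded expansion (cf.~\cite{DKT13}). For $j\in[0,r]$, let $Q_{c,j}$ be the set of all $v$ such that $W_j(v)$ has an element of colour $c$. We claim that $b$ is the element of colour $c$ in $W(v)$ if and only if there is a sequence $v=v_r,\dots,v_0=b$ in which consecutive elements are equal or adjacent and $v_j\in Q_{c,j}$ for all $j$.

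For the forward direction, take a path witnessing $b\in W(v)$ and repeat its first vertex as needed. Conversely, given such a sequence, choose $b_j\in W_j(v_j)$ of colour $c$. Then $b_j$ and $b_{j-1}$ are joined by a walk of length at most $j+1+(j-1)\le2r$ whose smallest vertex is one of the two. They have the same colour, so they are equal by $(\dagger)$. Hence $b=b_0=b_r\in W(v)$. The condition is first-order, and $f_c(v)=v$ for $v\notin Q_{c,r}$. This yields the formula $\psi$.

\paragraph*{Setting (c): arbitrary structures}
Let $p_1:=m_1:=1$ and $\B_1(X):=N_r(X)$, computed by breadth-first search. If $w\in N_r(X_i)$, then $w$ itself is a candidate, and it $r$-separates $w$ from every set. If $w\notin N_r(X_{i+1})$, then every candidate $r$-separates $w$ from $X_{i+1}$. So a bad index $i$ satisfies $w\in N_r(X_{i+1})\setminus N_r(X_i)$, which holds for at most one $i$. This proves Lemma~\ref{lem:sep}.\qed

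\section{PAC Learning and Lower Bounds}\label{sec:pac}

For a probability distribution $\D$ on $A^k\times\ZZ$, let $\err_\D(h):=\Pr_{(\bar a,\lambda)\sim\D}[h(\bar a)\ne\lambda]$. Recall that $\Delta=2$ in settings (a) and (b), and $\Delta=d+2$ in setting (c).

\begin{theorem}\label{thm:pac}
In each setting of Theorem~\ref{thm:main}, the index supports the following tasks, given $\alpha,\delta\in(0,\frac12]$ and independent examples from an unknown distribution $\D$. Both algorithms succeed with probability at least $1-\delta$.
\begin{enumerate}[(i)]
\item Using $s=O\bigl(\alpha^{-2}\log(\Delta/\delta)\bigr)$ examples and time $(\Delta s)^{O(1)}$, find a $U$-hypothesis $h$ with $\err_\D(h)\le\err_\D(h^*)+\alpha$ for every target $h^*$.
\item If some target has error $0$, find a $U$-hypothesis $h$ with $\err_\D(h)\le\alpha$ in time $\Delta^{O(1)}\cdot\alpha^{-1}\log(1/\delta)$.
\end{enumerate}
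\end{theorem}

\begin{proof}
We keep the notation from the proof of Theorem~\ref{thm:eq}. Applying Lemma~\ref{lem:sep} to a constant chain shows that, for every $\bar w$ and every non-empty $X$, some tuple in $\B(X)$ $r$-separates $\bar w$ from $X$.

For (i), draw a sample $S$ of size $s$. Call \textsc{Solve}$(\bar b,S')$ for all $\bar b\in\B(\el(S))$ and all $S'\subseteq S$ with $|S'|\le D$. Among the resulting hypotheses, return one with the fewest errors on $S$, counted with multiplicity. This takes time $(\Delta s)^{O(1)}$.

Let $h^*=h_{t,\bar w}$ be a target that minimises $\err_\D$, and let $S^*$ be the set of examples in $S$ on which it is correct. Choose $\bar b\in\B(\el(S))$ that $r$-separates $\bar w$ from $\el(S)$. By $(*)$, $(\bar b,S^*)$ has an admissible solution. So the $\bar b$-rows of $S^*$ span a space of dimension at most $D$. Let $S'\subseteq S^*$ provide a basis. Then \textsc{Solve}$(\bar b,S')$ succeeds, and its output is also a solution for $(\bar b,S^*)$. Hence the returned hypothesis makes at most as many errors on $S$ as $h^*$.

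Next, we bound the VC dimension of the family of graphs $\{(\bar a,h(\bar a)):\bar a\in A^k\}$ of all $U_0$-hypotheses $h$. For the analysis only, apply Lemmas~\ref{lem:split} and~\ref{lem:sep} to the terms of $U_0$, with $p$ in place of $\ell$. This gives a list $U'$ of $D'$ terms and candidate sets $\B'(X)$.

Let $E$ be a non-empty finite set of examples, let $h$ be a $U_0$-hypothesis, and let $E_h\subseteq E$ be the set on which $h$ is correct. Some $\bar b'\in\B'(\el(E))$ separates the parameters of $h$ from $\el(E)$ with the required radius. By linearity, $h$ agrees on the tuples of $E$ with a $U'$-hypothesis with parameters $\bar b'$ and some coefficients $\bar c'$. So $E_h$ consists of the examples whose $\bar b'$-rows, formed with $U'$, are orthogonal to $(\bar c',-1)$. Choose at most $D'$ examples of $E_h$ whose rows span all rows of $E_h$. Then $E_h$ is exactly the set of examples in $E$ whose rows lie in this span. Consequently, there are at most
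\[
|\B'(\el(E))|\cdot(|E|+1)^{D'}\le(\Delta|E|)^{O(1)}
\]
different sets $E_h$. If $E$ is shattered, this number is at least $2^{|E|}$, which gives $|E|=O(\log\Delta)$.

By uniform convergence \cite[Theorem~6.8]{SSBD14} and Hoeffding's inequality, the stated sample size ensures that, with probability at least $1-\delta$, the empirical errors of all $U_0$-hypotheses and of $h^*$ are within $\alpha/2$ of their true errors. This proves (i).

For (ii), we use Angluin's simulation~\cite{Angluin88}. The learner of Theorem~\ref{thm:eq} makes at most $Q=\Delta^{O(1)}$ proposals. Test each on $\lceil\alpha^{-1}\ln(Q/\delta)\rceil$ fresh examples, and accept it if none of them is a counterexample. Almost surely, the learner does not reject. A proposal with error greater than $\alpha$ is accepted with probability at most $\delta/Q$, and a union bound completes the proof.
\end{proof}

Our algorithms cannot be required to return a target. The following reduction encodes vertices by numbers of leaves, an idea from the hardness proof for counting logic on trees in~\cite{GS18}.

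\begin{proposition}\label{prop:proper}
Given an $\FOC$-term $t(x,\bar y)$, a coloured forest of stars, and a single example, it is $\mathsf W[1]$-hard, parameterised by the size of $t$, to decide whether some $h_{t,\bar w}$ is consistent with the example. Under the exponential-time hypothesis, there is no constant $c$ such that the problem is solvable in time $O(n^c)$ for every fixed $t$.
\end{proposition}

\begin{proof}
We reduce from $\kappa$-\textsc{Clique}, for $\kappa\ge2$. Let $H$ be a graph on $[N]$ with at least one edge. For each ordered pair $(a,b)$ of adjacent vertices, create a star with a green centre, $a$ red leaves, and $b$ blue leaves. The forest has size $O(N^3)$. Let the terms $\rho(y)$ and $\beta(y)$ count the red and the blue neighbours of $y$. With one parameter $y_{ij}$ for each ordered pair of distinct $i,j\in[\kappa]$, let
\[
t\;:=\;\sum_{i\ne j}[\neg\mathrm{Green}(y_{ij})]\;+\;\sum_{i}\ \sum_{j,j'\ne i}\bigl(\rho(y_{ij})-\beta(y_{j'i})\bigr)^2.
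\]
This term is $0$ if and only if there are $a_1,\dots,a_\kappa\in[N]$ such that every $y_{ij}$ is the centre of the star for $(a_i,a_j)$. So an example with label $0$ has a consistent target if and only if $H$ has a clique of size $\kappa$. Under the exponential-time hypothesis, $\kappa$-\textsc{Clique} is not solvable in time $O(N^{3c})$ for all $\kappa$~\cite{CHKX06}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:eq} with a constant bound does not extend to any subgraph-closed class that is not nowhere dense. On such a class, some $\FO$-formula $\phi$ has unbounded VC dimension~\cite{AA14}. If $\phi$ shatters $\bar a_1,\dots,\bar a_j$, an adversary can answer the $i$-th proposal $h$ by $(\bar a_i,\lambda)$ with $\lambda\in\{0,1\}\setminus\{h(\bar a_i)\}$. These answers are consistent with a target for $T=\{[\phi]\}$, so every learner receives $j$ counterexamples.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

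After almost linear precomputation, aggregate queries of $\FOC$ and $\cgFOC$ can be learned on effectively nowhere dense classes in time linear in the number of examples, whatever the size and the degree of the database. The constants are very large, and we make no claim of practicality.

Three questions remain open. First, we need additional parameters on nowhere dense classes but not on classes of bounded expansion, and we do not know whether they can be avoided in general. Second, the exponent of the sample size in the running time of Theorem~\ref{thm:pac}(i) depends on the terms and the class, and an absolute exponent would be preferable. Third, it is natural to ask whether the method extends to the weight aggregation logic of~\cite{BS21}, where the linear systems would have to be solved over other rings.

\end{document}
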